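\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,dsfont,enumitem}
\usepackage[left=3cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\B}{\mathds{B}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\bfxi}{\boldsymbol{\xi}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\origin}{\mathbf{0}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

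\title{Shape Theorem for the Contact Process in a Dynamical Random Environment without Mixing in Space or Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the contact process on $\IZ^d$ with rates driven by a translation invariant Markovian background. For attractive backgrounds started in their lowest state, we prove that survival alone implies the asymptotic shape theorem, for the infected region as well as the coupled region. The background need not have finite range, and it need not be ergodic or reversible. Examples are stochastic Ising models at every temperature and environments that switch simultaneously at all sites. For the latter, the exponential estimates behind the classical shape theorems are false in general. Without any monotonicity, we show that the rescaled infected set of the worst-case process converges to a deterministic convex set, and that the shape theorem holds as soon as the origin is an interior point of this set. The proofs use neither a comparison with oriented percolation nor a tail bound on the extinction time.
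\end{abstract}
{\footnotesize\textit{2020 Mathematics Subject Classification --} Primary 60K35; Secondary 60K37, 82C22.}

\section{Introduction}
When the contact process on $\IZ^d$ survives, the infected region grows linearly and approaches a deterministic convex shape. Inside this shape the process agrees with the one started from all sites. The classical proof has two parts. Durrett and Griffeath \cite{DG} derived the result from exponential estimates on extinction and hitting times. Bezuidenhout and Grimmett \cite{BG} showed that a surviving process dominates supercritical oriented percolation, which supplies these estimates.

Later extensions follow the same plan. Garet and Marchand \cite{GM} treated static environments with supercritical rates, and Deshayes and Siest \cite{DS} a general class of additive growth models. Birkner, Callegaro and \v{C}ern\'y \cite{BCC} recently treated non-monotone systems on $\IZ$ that admit a comparison with oriented percolation. The block construction was carried over to attractive finite range spin systems in \cite{BGray}, and to dynamical environments with independent updates in \cite{SW,SS}. For growth without recovery, Zhang and Zlato\v{s} \cite{ZZ} proved subadditive theorems under mixing conditions in time.

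Our starting point is the work of Reitmeier and Seiler \cite{RS} on the contact process in a dynamical random environment. Their background has finite range, is reversible and ergodic, and couples exponentially fast. They deduce the shape theorem from four exponential estimates and a weak form of monotonicity. For monotone backgrounds with independent updates they verify the estimates in the entire survival region. They also ask for the optimal conditions under which the shape theorem holds.

For some of the most natural environments the classical plan cannot work. Suppose that the infection rate changes at all sites at once, as it does with the weather or with a lockdown. This is known in physics as temporal disorder \cite{VBLM,BVH}. A subcritical period of length $C\log t$ then eradicates an infection of age $t$, so that the extinction time has at best a polynomial tail. Already the possibility of survival is a substantial theorem, which Kesten, Sidoravicius and Vares \cite{KSV} proved for oriented percolation by a multiscale analysis. Nor is it clear that survival should imply linear growth in a strongly correlated environment. In a static environment on $\IZ$ it does not \cite{BDS}.

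The purpose of this article is to prove the shape theorem without quantitative input. Theorem~\ref{thm:general} applies to every background given by a translation invariant stochastic flow. It replaces the exponential estimates by one qualitative condition, which for symmetric backgrounds is also necessary. Theorem~\ref{thm:attractive}, our main result, shows that for attractive backgrounds this condition follows from survival. No distance from the critical point is required. If the background forgets its initial state inside a linearly growing region, the shape is the same for all initial states (Corollary~\ref{cor:initial}).

The only information on the extinction time $\tau$ that we use, apart from $\IP(\tau=\infty)>0$, is the trivial bound $\sum_k\IP(2^k<\tau\le 2^{k+1})\le1$. The proofs are arranged so that the loss of speed on the time scale $2^k$ is controlled by terms of this series.

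\section{The Model}
Let $V=\IZ^d$, $d\geq1$, and let $E$ be the set of nearest-neighbour edges. We write $|\cdot|$ for the maximum norm, $\B_R(x)$ for the closed ball in $\IR^d$, and $\B_R=\B_R(\origin)$. Let $S$ be a finite set and fix functions $\lambda:S^3\to[0,\infty)$ and $r:S\to[0,\infty)$. The \textit{contact process in a dynamical random environment} (CPDRE) consists of an autonomous background with states $\xi\in S^{V\cup E}$ and a set of infected sites. While the background is in state $\xi$, an infected site $x$ infects a neighbour $y$ and recovers at the respective rates
\[
\lambda_{(x,y)}(\xi)=\lambda\big(\xi(x),\xi(\{x,y\}),\xi(y)\big)\quad\text{and}\quad r_x(\xi)=r(\xi(x)).
\]
The following assumption is in force throughout.

\begin{assumption}[flow]\label{ass:flow}
The background is driven by a Poisson point process $\Delta^{BG}$ on $\cM\times\IR$ with intensity $h\otimes dt$, where $\cM$ is a space of maps of $S^{V\cup E}$ and $h$ is $\sigma$-finite and translation invariant. The state $\bfxi^\xi_{s,t}$ at time $t$ of the background started from $\xi$ at time $s$ is a jointly measurable function of $(\xi,s,t)$ and the points of $\Delta^{BG}$ in $(s,t]$. This function commutes with shifts in space and time, and almost surely
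\[
\bfxi^\xi_{s,s}=\xi\quad\text{and}\quad\bfxi^{\xi}_{s,u}=\bfxi_{t,u}^{\bfxi^\xi_{s,t}}\qquad\text{for all }\xi\text{ and }s\le t\le u.
\]
\end{assumption}

This holds for the usual random mapping representations \cite{Swart}, but a single map may also change infinitely many sites. We call the background \textit{symmetric} if the construction is invariant under permutations and reflections of the coordinates as well. The \textit{worst-case rates from time $s$} are
\begin{equation}\label{eq:worst}
\min_\xi\lambda_{(x,y)}(\bfxi^\xi_{s,t})\quad\text{and}\quad\max_\xi r_x(\bfxi^\xi_{s,t}),\qquad t\ge s.
\end{equation}
We complete all $\sigma$-algebras, so that these extrema are measurable. A similar device is used in \cite{RS} for independent updates.

Let $\bfeta^\xi_t$ be the infected set at time $t$ when initially only the origin is infected and the background is $\xi$. Let $\bfeta^{V,\xi}_t$ be the same set when initially all sites are infected. We admit one further value $\xi=w$, which stands for the use of the worst-case rates from time $0$. Denote the extinction time of $\bfeta^\xi$ by $\tau^\xi$, and put $\tau=\tau^w$ and $\theta=\IP(\tau=\infty)$. We say that the CPDRE \textit{survives} if $\theta>0$ and $\bfeta^w$ infects a second site with positive probability. The latter requirement only excludes an immortal origin that never transmits.

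\begin{assumption}[attractiveness]\label{ass:attractive}
The background is symmetric, $S$ is partially ordered with a least element, $\lambda$ is increasing and $r$ is decreasing. The state $\bfxi^\xi_{s,t}$ is increasing in $\xi$. There is a partition $\cM=\cM^+\cup\cM^-$ such that $\bfxi^\xi_{s,t}$ is increasing in the points of $\Delta^{BG}$ in $\cM^+\times\IR$ and decreasing in those in $\cM^-\times\IR$.
\end{assumption}

The last two conditions hold when every map is monotone and either only raises or only lowers states. Under Assumption~\ref{ass:attractive}, $\bfeta^w$ is simply the process whose background starts in the lowest configuration.

\section{Main Results}
\subsection{The Shape Theorem}
Let $\bfK^\xi_t=V\setminus(\bfeta^{V,\xi}_t\setminus\bfeta^\xi_t)$ be the coupled region. The region infected up to time $t$ and the permanently coupled region are
\[
\bfH^\xi_t=\bigcup_{s\le t}\bfeta^\xi_s+\big[-\tfrac12,\tfrac12\big]^d\quad\text{and}\quad\underline{\bfK}^\xi_t=\bigcap_{s\ge t}\bfK^\xi_s+\big[-\tfrac12,\tfrac12\big]^d.
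\]
The shape theorem with shape $U$ is the statement that, for every $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:shape}
\IP\big((1-\varepsilon)tU\subset\underline{\bfK}^\xi_t\cap\bfH^\xi_t\subset\bfH^\xi_t\subset(1+\varepsilon)tU\text{ for all large }t\,\big|\,\tau^\xi=\infty\big)=1.
\end{equation}

\begin{theorem}\label{thm:general}
Suppose that $\theta>0$. There is a deterministic compact convex set $U\subset\IR^d$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Almost surely on $\{\tau=\infty\}$, $t^{-1}\bfeta^w_t$ converges to $U$ in the Hausdorff distance.
\item If $\origin\in\inter U$, then \eqref{eq:shape} holds for $\xi=w$, and its first inclusion holds for every $\xi$.
\end{enumerate}
\end{theorem}

For a symmetric background, $U$ has the symmetries of the lattice. By convexity, $\origin\in\inter U$ is then equivalent to $U\ne\{\origin\}$. So it suffices that, with positive probability, $\bfeta^w$ has positive speed along some sequence of times. This is plainly necessary for a shape theorem with a non-trivial shape.

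\begin{theorem}[Asymptotic Shape Theorem]\label{thm:attractive}
Suppose that Assumption~\ref{ass:attractive} holds and that the CPDRE survives. Then $\origin\in\inter U$. In particular, \eqref{eq:shape} holds when the background starts in its lowest configuration.
\end{theorem}

A background that never moves shows that the shape can depend on the initial configuration. The following condition rules this out.

\begin{corollary}\label{cor:initial}
Suppose that, for every $R>0$,
\begin{equation}\label{eq:coupling}
\text{almost surely, for all large $t$, the restriction of $\bfxi^\xi_{0,t}$ to $\B_{Rt}$ does not depend on $\xi$.}
\end{equation}
If $\IP(\tau^\xi=\infty)>0$ for some $\xi$, then $\theta>0$. In that case the conclusions of Theorems~\ref{thm:general} and~\ref{thm:attractive} hold with any $\xi$ in place of $w$, and with the same set $U$.
\end{corollary}

By the Borel--Cantelli lemma, \eqref{eq:coupling} holds if every vertex and edge is permanently coupled by time $t$ with probability $1-O(t^{-d-\varepsilon})$. In particular it holds for the backgrounds considered in \cite{RS}.

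\subsection{Application to examples}
\paragraph{Temporal disorder:} Let $S=\{0,1\}$. At rate $\alpha>0$ all vertices and edges are set to $1$, and at rate $\alpha'>0$ all are set to $0$. In state $i$ the rates are $\lambda_i$ and $r_i$, where $\lambda_0\le\lambda_1$, $\lambda_1>0$ and $r_0\ge r_1$. This background is attractive and couples at its first update. Hence \eqref{eq:shape} holds for every initial state and all parameters with a positive survival probability.

Suppose that $2d\lambda_0<r_0$. In state $0$ the expected number of infected sites then decays exponentially. Since $O(t^d)$ sites are infected at time $t$, one period of length $C\log t$ is likely to kill them all. Thus $\theta>0$ implies
\[
\IP(t<\tau<\infty)\ge t^{-C'}\quad\text{for large }t,
\]
and the estimates assumed in \cite{DG,DS,RS} fail.

Survival does occur in this regime. Take $r_0=r_1=1$ and $\lambda_0>0$, and consider a line of $\IZ^d$. Call $(x,i)$, with $x+i$ even, open if $x$ has no recovery in $[(i-1)\delta,(i+1)\delta]$ and sends an infection to both neighbours in $[i\delta,(i+1)\delta]$. Given the background, these events are independent and their probabilities are bounded below. For small $\delta$ and large $\lambda_1$ they are close to one in every layer that spends half of its time in state $1$. For large $\alpha$ the other layers are dominated by a Bernoulli sequence of small density, so \cite[Theorem~1.1]{KSV} gives an infinite open path.

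\paragraph{Regional catastrophes:} Let each vertex be set to $1$ at rate $\alpha>0$. For each $x$ and $n$, let all vertices of $\B_n(x)$ be set to $0$ at rate $h_n$, where $\sum_nn^dh_n<\infty$. Spatial correlations may decay arbitrarily slowly. For monotone rates depending on the vertex states, survival again implies \eqref{eq:shape} for every $\xi$.

\paragraph{Ising background:} A symmetric attractive spin system of finite range can be built from maps that raise, or lower, a spin if its flip rate exceeds a given threshold. Theorem~\ref{thm:attractive} therefore covers the ferromagnetic stochastic Ising model at every temperature, including the critical one, started from the lowest state. In the high temperature range considered in \cite{RS} it gives \eqref{eq:shape} for all $\xi$ and in the whole survival region.

\subsection{Discussion and future research directions}
We do not know whether survival implies $U\neq\{\origin\}$ for every symmetric background. Attractiveness enters our proof only through two applications of the Harris inequality in Section~\ref{sec:attractive}. Without \eqref{eq:coupling} we obtain the outer inclusion only for $\xi=w$, so the plus phase of the low temperature Ising model remains open. Finally, our method gives no rate of convergence. It applies at a critical point if the process survives there, but it does not decide whether this happens.

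\medskip
\textbf{Outline of the article.} Section~\ref{sec:construction} contains the graphical construction. Theorem~\ref{thm:general} and Corollary~\ref{cor:initial} are proved in Section~\ref{sec:general}, and Theorem~\ref{thm:attractive} in Section~\ref{sec:attractive}.

\section{Construction of the Process and Basic Properties}\label{sec:construction}
Let $\Delta$ be a Poisson process, independent of $\Delta^{BG}$, that places arrows on each directed edge at rate $\lambda_{\max}=\max\lambda$ and recovery marks on each site at rate $r_{\max}=\max r$. Each point carries a uniform label in $[0,\lambda_{\max}]$ or $[0,r_{\max}]$, and it is \textit{usable} if its label is below the current rate. A \textit{potential path} is a right-continuous path in $V$ that jumps only along arrows. It is \textit{open} if it jumps only along usable arrows and meets no usable recovery mark. The process $\bfeta^\xi$ consists of the endpoints of the open paths from $(\origin,0)$. Let $\cF_t$ be generated by both Poisson processes up to time $t$.

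The \textit{restart from $(x,s)$} consists of the endpoints of the paths from $(x,s)$ that are open for the worst-case rates \eqref{eq:worst} from time $s$. Its \textit{age} at time $t$ is $t-s$. The flow property and the strong Markov property of Poisson processes give two facts, which we use constantly.
\begin{enumerate}[label=(R\arabic*)]
\item If $x\in\bfeta^\xi_s$, then the restart from $(x,s)$ is contained in $\bfeta^\xi$ at all later times.
\item If $s$ is a finite stopping time and $x$ is $\cF_s$-measurable, then the Poisson processes after time $s$, shifted by $(x,s)$, have their original law and are independent of $\cF_s$. In particular, the shifted restart is a copy of $\bfeta^w$.
\end{enumerate}
Whenever we select a point of a set, ties are broken by a fixed order, and the origin is selected if the set is empty.

\begin{lemma}\label{lem:speed}
There is an integer $M\geq1$ with the following properties.
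\begin{enumerate}[label=(\roman*)]
\item For $t,l\ge0$, the probability that a potential path of duration $t$, starting or ending at a given space-time point, makes more than $Mt+l$ jumps is at most $e^{-t-l}$.
\item Let $A,\varepsilon>0$. With probability at least $1-Ce^{-cT}$, every potential path $\gamma$ on $[0,AT]$ that visits $\B_{AT}$ satisfies $|\gamma(t)-\gamma(s)|\le M(t-s)+\varepsilon T$ for all $s\le t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The expected number of such paths with $n$ jumps is $(2d\lambda_{\max}t)^n/n!\le e^{2de\lambda_{\max}t-n}$. This gives (i) for $M\ge2de\lambda_{\max}+1$. Part (ii) follows by a union bound over polynomially many integer space-time points and durations.
\end{proof}

\section{Conditions for Asymptotic Shape}\label{sec:general}
In this section $\theta>0$, except in the proof of Corollary~\ref{cor:initial}. We write $\bfeta=\bfeta^\xi$ for a fixed $\xi$, possibly $\xi=w$.

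\subsection{The Set of Limiting Velocities}
Let $\Lambda$ be the set of all limits of sequences $x_n/t_n$ with integers $t_n\to\infty$ and $x_n\in\bfeta^w_{t_n}$.

\begin{lemma}\label{lem:limitset}
There is a deterministic non-empty compact set $U\subset\B_M$ such that $\Lambda=U$ almost surely on $\{\tau=\infty\}$.
\end{lemma}
\begin{proof}
The set $\Lambda$ is closed. By Lemma~\ref{lem:speed} it lies in $\B_M$ and is non-empty on survival. Let $O$ be an open set. By (R1) and (R2),
\[
\IP(\Lambda\cap O\ne\emptyset\mid\cF_s)\ge\IP(\Lambda\cap O\ne\emptyset)\quad\text{on }\{\tau>s\},\quad s\in\IN.
\]
If the right-hand side is positive, L\'evy's zero-one law shows that $\Lambda$ meets $O$ almost surely on survival. Now let $O$ run through a countable base.
\end{proof}

Thus the outer bound on $\bfeta^w_t$ holds by the definition of $U$. The next lemma shows that a velocity which is seen along a subsequence can be followed at all times. Its proof is a covering argument in the spirit of Steele's proof of Kingman's theorem \cite{Steele}, run on surviving restarts similar to the break points of Kuczek \cite{Kuczek}.

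\begin{lemma}\label{lem:track}
Let $v\in U$ and $\varepsilon>0$. There is a summable sequence $(q_k)$ such that the following holds for all $a\in\IN_0$, $y\in\IR^d$ and $N=2^k$. With $D(t)=\dist(\bfeta_{a+t},y+tv)$ for $t\in\IN_0$,
\[
\IP\Big(\max_{t\le N}D(t)>\max_{s\le\varepsilon N}D(s)+\varepsilon N\,\Big|\,\cF_a\Big)\le q_k.
\]
\end{lemma}
\begin{proof}
We condition on $\cF_a$, count time from $a$, and consider only integer times. It suffices to treat small $\varepsilon$ and large $k$, and to prove the claim with $C\varepsilon$ in place of $\varepsilon$, where $C$ does not depend on $\varepsilon$.

Let $Z_s$ be the infected site nearest to $y+sv$ at time $s$. Let $\sigma_s$ be the first age $b\ge1$ at which the restart from $(Z_s,s)$ is empty or not contained in $\B_{M_0b}(Z_s)$. All $\sigma_s$ have the law of one variable $\sigma$. By Lemma~\ref{lem:speed}(i) we can fix $M_0$ such that $\IP(\sigma=\infty)>0$. Clearly
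\begin{equation}\label{eq:slow}
D(t)\le D(s)+(M_0+M)(t-s)\qquad\text{for }s\le t<s+\sigma_s.
\end{equation}
Call an age $b$ a \textit{link} of this restart if it has an open path $\gamma$, parametrised by age, with
\begin{equation}\label{eq:link}
|\gamma(i)-Z_s-iv|\le\varepsilon b+2M(b-i)\qquad\text{for }0\le i\le b.
\end{equation}
By Lemmas~\ref{lem:limitset} and~\ref{lem:speed}(ii), a surviving restart almost surely has arbitrarily large links.

\textit{Choice of constants.} Starting from a time $u$, iterate the map $s\mapsto s+\sigma_s$. The increments are independent copies of $\sigma$, so an infinite one is met after finitely many steps. Hence there is an integer $m$ with
\[
\IP(\sigma_s<\infty\text{ for all }s\in[u,u+m)\mid\cF_u)\le\varepsilon\qquad\text{for all }u.
\]
Next choose a power $n$ of $2$ such that
\[
\IP\big(\sigma>n,\text{ no link in }[m/\varepsilon,n]\big)\le\varepsilon/m\quad\text{and}\quad\IP(n<\sigma<\infty)\le\varepsilon/m.
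\]
Call $s$ \textit{useful} if $\sigma_s>N$ and the restart from $(Z_s,s)$ has a link in $[m/\varepsilon,n]$.

\textit{Long runs without useful times are rare.} If $[u,u+m)$ contains no useful time, then one of the following occurs.
\begin{enumerate}[label=(\alph*)]
\item All $s\in[u,u+m)$ have $\sigma_s\le n$, or one of them has $\sigma_s>n$ and no link in $[m/\varepsilon,n]$.
\item Some $s\in[u,u+m)$ has $n<\sigma_s\le N$.
\end{enumerate}
Event (a) lies in $\cF_{u+m+n}$ and has probability at most $2\varepsilon$ given $\cF_u$. By Azuma's inequality on the residue classes modulo $m+n$, it occurs for at most $3\varepsilon N$ values $u\le N$, except with probability exponentially small in $N$.

For (b), let $\delta_j=\IP(2^j<\sigma\le2^{j+1})$ and $X_j=\#\{s<2N:2^j<\sigma_s\le2^{j+1}\}$. The events counted by $X_j$ are independent for times at distance at least $2^{j+1}$. Hence $\operatorname{Var}X_j\le8N2^j\delta_j$. The sum $X$ of the $X_j$ with $n\le2^j<N$ therefore has mean at most $2\varepsilon N/m$ and standard deviation at most $\sqrt8Ne_k$, where
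\[
e_k=\sum_{j<k}\delta_j^{1/2}2^{(j-k)/2}.
\]
Since $\sum_j\delta_j\le1$, Young's convolution inequality gives $\sum_ke_k^2<\infty$. By Chebyshev's inequality, $\IP(X>3\varepsilon N/m)$ is summable in $k$. Otherwise (b) occurs for at most $3\varepsilon N$ values of $u$.

Call a maximal run of non-useful times in $[0,N]$ \textit{long} if its length is at least $2m$. At least half of the times in a long run satisfy (a) or (b). So, outside an event of summable probability, the long runs have total length at most $12\varepsilon N$.

\textit{Chaining.} In that case the first useful time $s_0$ is at most $12\varepsilon N$. We may assume $D(s_0)<\infty$. Given a useful time $s_i$ with a link $b_i\in[m/\varepsilon,n]$, let $s_i'\le s_i+b_i<s_{i+1}$ be the consecutive useful times around $s_i+b_i$. As long as $s_{i+1}\le N$, we use \eqref{eq:link} from $s_i$ to $s_i'$ and \eqref{eq:slow} from $s_i'$ to $s_{i+1}$ to get
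\[
D(s_{i+1})\le D(s_i)+\varepsilon b_i+(M_0+3M)(s_{i+1}-s_i').
\]
Either $s_{i+1}-s_i'\le2m\le2\varepsilon b_i$, or these two times enclose a long run, a different one for each $i$. Summing gives $D(s_i)\le D(s_0)+C\varepsilon N$ for all $s_i\le N$. Every $t\in[s_0,N]$ comes at most $n+12\varepsilon N$ after some $s_i$, so \eqref{eq:slow} completes the proof.
\end{proof}

We obtain a form of Huygens' principle.

\begin{lemma}\label{lem:huygens}
Let $A\geq1$ and $\varepsilon>0$. There is a summable sequence $(q_k)$ such that, for $T=2^k$, all integers $u\ge T$ and all $z\in\IR^d$, the following has probability at least $1-q_k$ given $\cF_{u-T}$:
\[
\dist(\bfeta_{u+t},x+tv)\le\varepsilon T\quad\text{for all }x\in\bfeta_u\cap\B_{AT}(z),\ v\in U\text{ and integers }t\in[0,AT].
\]
\end{lemma}
\begin{proof}
Let $\delta$ be small, $a=u-\lfloor\delta T\rfloor$ and $N=2^bT$, where $b$ is fixed with $2^b\ge A+1$. Apply Lemma~\ref{lem:track}, with $\delta2^{-b}$ in place of $\varepsilon$, to all $y$ in a $\delta T$-net of $\B_{AT}(z)$ and all $v'$ in a $\delta$-net of $U$. The number of pairs does not depend on $T$. Assume also the event of Lemma~\ref{lem:speed}(ii) on $[u-T,u]$, with error $\delta T$.

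Given $x$ and $v$, take the nearest $y$ and $v'$. The path that infects $(x,u)$ stays within $(M+1)\delta T$ of $x$ during $[a,u]$. Hence $D(s)\le C\delta T$ for $s\le\delta T$, and so $D\le(C+1)\delta T$ up to time $N$. This gives the claim with a bound $C(A,M)\delta T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Use Lemma~\ref{lem:track} with $a=0$ and $y=\origin$. On survival, $\max_{s\le\varepsilon N}D(s)\le(2M+1)\varepsilon N$ for all large $N$, by Lemma~\ref{lem:speed}. The Borel--Cantelli lemma and the compactness of $U$ give, for every $\xi$,
\begin{equation}\label{eq:dense}
\sup_{v\in U}\dist(\bfeta^\xi_t,tv)=o(t)\quad\text{almost surely on }\{\tau^\xi=\infty\}.
\end{equation}
Together with Lemma~\ref{lem:limitset} this proves the convergence along the integers, and Lemma~\ref{lem:speed}(ii) extends it to real times. For $v,v'\in U$, combine \eqref{eq:dense} at time $T=2^k$ with Lemma~\ref{lem:huygens} for $u=t=T$. This gives $\dist(\bfeta^w_{2T},Tv+Tv')=o(T)$ on survival, so $(v+v')/2\in U$. Being closed, $U$ is convex.
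\end{proof}

\subsection{Good Cells and the Infected Region}
We now assume that $\B_c\subset U$ for some $c\in(0,1]$. To reach individual sites we apply Lemma~\ref{lem:huygens} on all scales. Only independence in time will be used.

Put $A=\lceil(M+3)/c\rceil+1$ and $D_0=(2M+3)^d$. Fix a power $K$ of $2$ with
\[
K\ge4D_0(A+2),\qquad K\ge(4D_0)^4,\qquad K^{d/K}\le2.
\]
Let $T_0$ be a large power of $2$ and $T_j=K^jT_0$. A \textit{$j$-cell} is a pair $Q=(z,u)$ with $z\in T_j\IZ^d$ and $u\in T_j\IN$, $u\ge(A+1)T_j$. It has the \textit{cube} $z+[0,T_j)^d$ and the \textit{slab} $[u,u+T_j]$. It is \textit{supplied} if $\bfeta_{u-AT_j}$ meets $\B_{T_j}(z)$. Its \textit{children} are the $(j-1)$-cells $(z',u')$ with $|z'-z|\le(M+2)T_j$ and $u\le u'<u+T_j$.

Suppose that a notion of good $0$-cell is given. For $j\ge1$, call $Q$ \textit{good} if the following hold, and bad otherwise.
\begin{enumerate}[label=(G\arabic*)]
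\item If $Q$ is supplied, then so are all of its children.
\item Every potential path in the slab that visits the cube satisfies $|\gamma(t)-\gamma(s)|\le M|t-s|+T_{j-1}$.
\item At most $A+2$ of the $K$ sub-slabs contain a bad child.
\end{enumerate}

\begin{lemma}\label{lem:cells}
There is $b_0>0$ such that the following holds for large $T_0$. Suppose that goodness of a $0$-cell $(z,u)$ is $\cF_{u+T_0}$-measurable and has probability at least $1-b_0$ given $\cF_{u-(A+1)T_0}$. Then there is a summable sequence $(b_j)$ such that every $j$-cell is bad with probability at most $b_j$.
\end{lemma}
\begin{proof}
Goodness of $Q$ is $\cF_{u+T_j}$-measurable, and we bound its failure given $\cF_{u-(A+1)T_j}$. Apply Lemma~\ref{lem:huygens} at time $u-AT_j$, with $A+1$ and $\varepsilon=1/K$. If $Q$ is supplied, its conclusion puts every point of $\B_{(M+2)T_j}(z)$ within $T_{j-1}$ of $\bfeta_t$ for all integers $t\in[u-T_j,u+T_j]$, because $c(A-1)\ge M+3$. So (G1) and (G2) fail with a probability $q(T_j)$ that is summable over the powers of $2$.

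If (G3) fails, there are bad children $(z',u')$ and $(z'',u'')$ with $u''-(A+1)T_{j-1}\ge u'+T_{j-1}$. We may thus take $b_j=q(T_j)+\nu^2b_{j-1}^2$, where $\nu$ is the number of children. Let $b_0=1/(2\nu^2)$, and take $T_0$ so large that all $q(T_j)\le b_0/2$. By induction, $b_j\le q(T_j)+b_{j-1}/2\le b_0$, and this is summable.
\end{proof}

Fix $\varepsilon\in(0,1)$ and put $\delta=c\varepsilon/(2A+6M+8)$. For large $t$ define $j$ and $u\in T_j\IN$ by
\[
T_j\le\delta t<T_{j+1}\quad\text{and}\quad u+2T_j\le t<u+3T_j.
\]
The $j$-cells $(z,u)$ with $z\in(1-\varepsilon/2)tU$ are called \textit{relevant at time $t$}. Their cubes cover all sites within $3(M+1)T_j$ of $(1-\varepsilon)tU$. For each $j$, only a bounded number of $j$-cells is ever relevant. Moreover $u-AT_j\ge(1-\varepsilon/2)t$, so $z\in(u-AT_j)U$. Lemma~\ref{lem:cells} and \eqref{eq:dense} therefore show that
\begin{equation}\label{eq:relevant}
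\text{almost surely on survival, for large $t$, all relevant cells are good and supplied.}
\end{equation}

\begin{proposition}\label{prop:fill}
Almost surely on survival, for large $t$, every site of $(1-\varepsilon)tU$ is infected at some time in $[(1-\varepsilon)t,t]$.
\end{proposition}
\begin{proof}
Since $\origin\in\inter U$, the process $\bfeta^w$ uses arrows in each of the $2d$ directions with positive probability. By translation invariance, the origin has usable arrows in each direction with positive probability, and such an arrow may precede all of its recovery marks. By (R1) and (R2) there are thus $t_*\in\IN$ and $p_*>0$ such that a restart infects any given site within distance $2T_0$ by age $t_*$ with probability at least $p_*$.

Declare all $0$-cells good. Let $x$ lie in the cube of a good supplied $j$-cell $Q$. By (G1) and (G3), the slab of $Q$ contains at least $(K-A-2)^j\ge K^{j/2}$ supplied $0$-cells whose cube contains $x$. Go through the $0$-cells $(z',u')$ in this slab whose cube contains $x$, in the order of time. If such a cell is supplied, and no trial has begun within the last $t_*$ units of time, begin a trial: restart at time $u'-AT_0$ from an infected site in $\B_{T_0}(z')$. Given the past, each trial infects $x$ with probability at least $p_*$. So the probability that $Q$ is good and supplied and all trials fail is at most $(1-p_*)^{K^{j/2}/(t_*+1)}$.

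There are $O(T_j^d)$ pairs $(Q,x)$ with a relevant $j$-cell $Q$. For large $t$, all trials take place in $[(1-\varepsilon)t,t]$. The claim follows from \eqref{eq:relevant} and the Borel--Cantelli lemma.
\end{proof}

\subsection{The Coupled Region}
We now use a finer notion of good $0$-cell. Let $\pi_u(x,y)$ be the probability, given $\Delta^{BG}$, that the restart from $(x,u)$ contains $y$ at time $u+T_0$. For $p>0$, call the $0$-cell $(z,u)$ good if it is not supplied or if
\begin{equation}\label{eq:bottom}
\text{for each site $y$ of its cube there is $x\in\bfeta_u\cap\B_{T_0}(y)$ with $\pi_u(x,y)\ge p$.}
\end{equation}

\begin{lemma}
For large $T_0$ and small $p=p(T_0)$, this notion satisfies the hypothesis of Lemma~\ref{lem:cells}.
\end{lemma}
\begin{proof}
The model with $r\equiv0$ dominates ours, so its limit set contains $U$. By Proposition~\ref{prop:fill}, it has infected all sites of $\B_{cT_0/2}$ at time $T_0$ with probability tending to one. Finitely many paths avoid all recovery marks with positive probability. Hence, for large $T_0$ and then small $p$, with probability close to one we have $\pi_0(\origin,y)\ge p$ for all sites $y\in\B_{cT_0/2}$.

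Take a $(cT_0/4)$-net of the cube, of bounded size. By Lemma~\ref{lem:huygens}, with high probability either the cell is not supplied or each net point is within $cT_0/4$ of $\bfeta_u$. Now use (R2) at the site of $\bfeta_u$ nearest to each net point.
\end{proof}

Fix such $T_0$ and $p$, so that \eqref{eq:relevant} holds again. The next lemma says that an open path cannot cross a good supplied cell without being infected. As in the uniqueness argument of Aizenman, Kesten and Newman \cite{AKN}, many missed connections force an improbably large fluctuation of a martingale. Here the martingale runs backwards in time, and the main point is to find weights, determined by the future, that detect the missed connections.

\begin{lemma}\label{lem:absorb}
Let $Q=(z,u)$ be a $j$-cell and $y_0$ a site of its cube. Let $\mathcal{B}$ be the event that $Q$ is good and supplied, $y_0\notin\bfeta_{u+T_j}$, and there is an open path from $V\times\{u\}$ to $(y_0,u+T_j)$. Then $\IP(\mathcal{B})\le2\exp(-c'K^{j/2})$, where $c'>0$ does not depend on $j$, $Q$ or $y_0$.
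\end{lemma}
\begin{proof}
We condition on $\Delta^{BG}$ throughout. Openness refers to the rates of $\bfeta$.

\textit{Weights.} We define a recursive procedure. Its input is a slab of level $i$, a non-empty subset $Y$ of a cube of level $i$, placed at the top of the slab, and a mass $\mu$. If $i=0$, put the mass $\mu$ on the first point of $Y$. If $i\ge1$, let $t_0>\dots>t_K$ be the endpoints of the sub-slabs. Let $Y_l$ be the set of sites at time $t_l$ that have an open path to $Y\times\{t_0\}$. The cubes of level $i-1$ cut $Y_l$ into $n_l$ non-empty pieces. For each $l<K$, apply the procedure to each piece of $Y_l$, with the slab $[t_{l+1},t_l]$ and the mass $\mu/n_l$.

Run the procedure on the slab of $Q$ with $Y=\{y_0\}$ and $\mu=1$. At the top $t$ of each of the $K^j$ slabs of level $0$ we obtain weights $\mu_t(y)$ with sum at most one. They depend only on the part of $\Delta$ after time $t$.

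We claim the following. If the input forms a good supplied $i$-cell, and an open path crosses its slab and ends in $Y$, then mass at least $\mu K^{3i/4}$ is placed on the tops of good supplied $0$-cells. This is clear for $i=0$. For $i\ge1$, all $n_l$ are positive and $n_0\le K^d$. Let $m_l$ be the number of pieces of $Y_l$ that are reached by an open path from time $t_{l+1}$. By (G2), all pieces belong to children, and $n_{l+1}\le D_0m_l$. The inequality of arithmetic and geometric means gives
\[
\sum_{l<K}\frac{m_l}{n_l}\ge\frac1{D_0}\sum_{l<K}\frac{n_{l+1}}{n_l}\ge\frac K{D_0}\Big(\frac{n_K}{n_0}\Big)^{1/K}\ge\frac K{2D_0}.
\]
Each term on the left is at most one. By (G3), the sub-slabs without bad children contribute at least $K/(2D_0)-(A+2)\ge K^{3/4}$. All children are supplied by (G1), so the claim follows by induction.

\textit{First martingale.} Let $\varrho_t(x,y)\ge\pi_{t-T_0}(x,y)$ be the probability of an open path from $(x,t-T_0)$ to $(y,t)$. With $x$ running over the sites of $\B_{T_0}(y)$, put
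\[
X_t=\sum_{y,x}\mu_t(y)\1_{\{(x,t-T_0)\to(y,t)\}},\quad a_t=\sum_{y,x}\mu_t(y)\varrho_t(x,y),\quad a_t'=\sum_{y,x}\mu_t(y)\varrho_t(x,y)\1_{\{x\notin\bfeta_{t-T_0}\}}.
\]
These lie in $[0,n_*]$, where $n_*=(2T_0+1)^d$. By the claim and \eqref{eq:bottom},
\begin{equation}\label{eq:gap}
\sum_t(a_t-X_t)+\sum_t(X_t-a'_t)\ge pK^{3j/4}\quad\text{on }\mathcal{B}.
\end{equation}
In decreasing order of $t$, the terms $a_t-X_t$ are martingale differences.

\textit{Second martingale.} Let $\cC=\{(x,t):x\in\bfeta_t\}$ and let $\Delta'$ be an independent copy of $\Delta$. Regard arrows as located at their tails. Let $\widetilde\Delta$ agree with $\Delta'$ on the predictable set $\{(x,t):x\in\bfeta_{t-}\}$ and with $\Delta$ elsewhere, and let $\widehat\Delta$ consist of the remaining points of $\Delta\cup\Delta'$. The pair $(\widehat\Delta,\widetilde\Delta)$ has the same deterministic compensator as $(\Delta,\Delta')$, and hence the same law. The process $\bfeta$ is determined by $\widehat\Delta$. So $\widetilde\Delta$ is a copy of $\Delta$ that is independent of $\cC$.

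Define $\widetilde\mu_t$, $\widetilde X_t$ and $\widetilde a'_t$ as above, with the same $\varrho_t$, but using the paths that are open in $\widetilde\Delta$ and disjoint from $\cC$. Given $\cC$ and the part of $\widetilde\Delta$ after time $t$, the mean of $\widetilde X_t$ is at most $\widetilde a_t'$. So the terms $\widetilde X_t-\widetilde a'_t$ are supermartingale differences.

An open path of $\Delta$ that ends outside $\cC$ is disjoint from $\cC$. A path disjoint from $\cC$ is open in $\Delta$ if and only if it is open in $\widetilde\Delta$. On $\mathcal{B}$ we therefore have $\widetilde\mu_t=\mu_t$, $\widetilde X_t=X_t$ and $\widetilde a'_t=a'_t$ for all $t$. By \eqref{eq:gap} and Azuma's inequality,
\[
\IP(\mathcal{B})\le2\exp\Big(-\frac{p^2K^{3j/2}}{8n_*^2K^j}\Big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}(ii) and Corollary~\ref{cor:initial}}
\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
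Suppose that $\bfeta$ survives, that $t$ is large, and that a site $x\in(1-\varepsilon)tU$ is not in $\bfK^\xi_t$. Then there is an open path from $V\times\{0\}$ to $(x,t)$ that avoids $\bfeta$. By Lemma~\ref{lem:speed}(ii), its position $y_0$ at time $u+T_j$ is within $3(M+1)T_j$ of $x$. So $y_0$ lies in the cube of a relevant cell $Q$, and by \eqref{eq:relevant} the event $\mathcal{B}$ occurs for $(Q,y_0)$. There are $O(T_j^d)$ such pairs at level $j$. By Lemma~\ref{lem:absorb}, almost surely only finitely many of these events occur.

Hence $\bfK^\xi_t$ contains all sites of $(1-\varepsilon)tU$ for large $t$. Since $tU$ increases with $t$ and $\varepsilon$ is arbitrary, this and Proposition~\ref{prop:fill} give the first inclusion in \eqref{eq:shape}. For $\xi=w$ the last inclusion follows from part (i) and $\origin\in\inter U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:initial}]
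For $x\in V$ and $s\in\IN$, let $\boldsymbol\zeta^{x,s}_t$ be the set reached from $(x,s)$ by paths that are open for the worst-case rates from time $0$. The event that $x$ has no recovery mark in $[0,s]$ has positive probability and is independent of $\boldsymbol\zeta^{x,s}$. On this event $\boldsymbol\zeta^{x,s}$ is contained in the restart from $(x,0)$. So $\boldsymbol\zeta^{x,s}$ dies out almost surely if $\theta=0$. If $\theta>0$, all limit points of $t^{-1}\boldsymbol\zeta^{x,s}_t$ lie in $U$ almost surely.

By \eqref{eq:coupling} and Lemma~\ref{lem:speed}, there is almost surely an integer $s$ after which the rates along all potential paths from $(\origin,0)$ are the same for $\xi$ and $w$. From then on, $\bfeta^\xi$ is the union of the finitely many processes $\boldsymbol\zeta^{x,s}$ with $x\in\bfeta^\xi_s$. This proves the claim about $\theta$ and the outer bounds. The inner bounds are \eqref{eq:dense} and Theorem~\ref{thm:general}(ii).
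\end{proof}

\section{Asymptotic Shape for Attractive Backgrounds}\label{sec:attractive}
In this section Assumption~\ref{ass:attractive} holds, the CPDRE survives, and $\bfeta=\bfeta^w$. Call an event \textit{increasing} if it is preserved by adding arrows or points in $\cM^+$, and by removing recovery marks or points in $\cM^-$. By the Harris inequality for Poisson processes \cite[Theorem~20.4]{LP}, two increasing events are positively correlated, and so are two decreasing ones. The existence of an open path with prescribed endpoints inside a prescribed region is increasing.

Let $R_t=\max\{|x|:x\in\bfeta_s,\ s\le t\}$. Put
\[
a=\frac{\theta^2}{16d},\qquad\beta=\frac{a^2}4,\qquad\ell_k=\min\big\{\ell\in\IN_0:\IP(R_{2^{k+1}}>\ell)\le\beta\big\}.
\]
By Lemma~\ref{lem:speed}, $2^{-k}\ell_k$ is bounded. By symmetry and (R2), every site is infected with positive probability. Repeated restarts then show that $R_t\to\infty$ almost surely on survival. Since $\beta<\theta$, it follows that $\ell_k\to\infty$.

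The idea is as follows. Restarting from the rightmost site gains a distance of order $\ell_k$ in a time of order $2^k$. A catastrophe on a larger scale $2^j$ destroys recent progress. It costs only a distance of order $\ell_j$, provided that an older restart is still alive nearby. We choose $k$ such that $2^{-j}\ell_j\le2\cdot2^{-k}\ell_k$ for all $j\ge k$. Since the probabilities of the catastrophes are summable, the gain then exceeds the total loss, however small $2^{-k}\ell_k$ may be.

\subsection{Restarting Procedure}
Let $1\le m\le k$, $L\ge\ell_k$ and $u\ge2^m$, with $m,k,u$ integers, and let $(Z_s)$ be an adapted sequence of sites. Put $s_i=u-2^{m-i}$. For $0\le i<m$, \textit{trial $i$} is the restart from $(Z_{s_i},s_i)$. Let $N_i$ be the event that it stays in $\B_L(Z_{s_i})$ up to time $u+2^k$. The trial is \textit{accepted} if it is non-empty at time $s_{i+1}$ and
\[
\IP(N_i\mid\cF_{s_{i+1}})\ge\tfrac12.
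\]
It \textit{holds} if it has an open path that stays in $\B_L(Z_{s_i})$ and lasts until time $u+2^k$. The procedure \textit{succeeds} if some trial is accepted and the first accepted trial holds.

Using the Harris inequality to confine a surviving process goes back to \cite{BG}. The acceptance step serves to make the resulting bound summable over the scales.

\begin{lemma}\label{lem:shelter}
The procedure fails with probability at most
\[
p_{m,k}=\big(1-\tfrac\theta2\big)^m+2\sum_{i<m}\big(1-\tfrac\theta2\big)^i\,\IP\big(2^{m-i-1}<\tau\le2^{k+1}\big).
\]
Moreover $\sum_kp_{k,k}<\infty$, and $\sup_{k\ge m}p_{m,k}\to0$ as $m\to\infty$.
\end{lemma}
\begin{proof}
Given $\cF_{s_i}$, the event $N_i$ fails with probability at most $\beta$. By Markov's inequality, trial $i$ is accepted with conditional probability at least $\theta-2\beta\ge\theta/2$. Let $F_i$ be the event that it does not hold. Given $\cF_{s_{i+1}}$, both $F_i$ and $N_i$ are decreasing events of the future. On $F_i\cap N_i$ the trial is empty at time $u+2^k$. So, if the trial is accepted,
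\[
\IP(F_i\mid\cF_{s_{i+1}})\le2\,\IP(F_i\cap N_i\mid\cF_{s_{i+1}})\le2\,\IP(\text{trial $i$ is empty at time }u+2^k\mid\cF_{s_{i+1}}).
\]
An accepted trial is alive at age $2^{m-i-1}$, and its age at time $u+2^k$ is at most $2^{k+1}$. This gives the bound. The last two claims follow from $\sum_{k>i}\IP(2^{k-i-1}<\tau\le2^{k+1})\le i+2$ and from dominated convergence.
\end{proof}

Fix an integer $b\ge1$ with $(1-\beta)^{2^{b-1}}\le\theta/2$.

\begin{lemma}\label{lem:spread}
Let $\ell_k\geq1$, $\kappa=k+b$ and $t\in[2^\kappa,2^{\kappa+1}]$. With probability at least $a^2$, there are open paths from $(\origin,0)$ inside $\B_{2\ell_\kappa}$ to points $(x,t)$ and $(y,t)$ with $x_1\ge\ell_k/2$ and $y_1\le-\ell_k/2$.
\end{lemma}
\begin{proof}
Restart from an infected site at each of the times $i2^{k+1}$, $0\le i<2^{b-1}$. By the minimality of $\ell_k$, each restart travels a distance $\ell_k$ by age $2^{k+1}$ with conditional probability at least $\beta$. Hence $\IP(R_{2^\kappa}\ge\ell_k/2)\ge\theta/2$. By symmetry, with probability at least $\theta/(4d)$, the first infected site $x$ with $|x|\ge\ell_k/2$ is infected by time $2^\kappa$ and has $x_1=\lceil\ell_k/2\rceil$.

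Restart there. With probability at least $\theta-\beta\ge\theta/2$, the restart is alive at time $t$ and has stayed within $\ell_\kappa$ of $x$. By symmetry, with probability at least $\theta/4$ it also has a site with first coordinate at least $x_1$ at time $t$. So the first path exists with probability at least $a$. The same holds for the second, and both events are increasing.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:attractive}}
\textit{Choice of scale.} Put $g=a^22^{-b-5}$, and fix $m$ with $\sup_{k\ge m}p_{m,k}\le\theta g/64$. There are arbitrarily large $k$ with
\begin{equation}\label{eq:record}
2^{-j}\ell_j\le2\cdot2^{-k}\ell_k\quad\text{for all }j\ge k,
\end{equation}
since any $k\ge k_0$ with $2^{-k}\ell_k\ge\frac12\sup_{j\ge k_0}2^{-j}\ell_j$ will do. Take such a $k$ and set
\[
\kappa=k+b,\qquad T=2^\kappa,\qquad\rho=4\cdot2^{-k}\ell_k,\qquad L=\rho T=2^{b+2}\ell_k.
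\]
We take $k$ so large that $\kappa>m$, that $\sum_{j>\kappa}p_{j,j}\le\theta g/64$, and that
\begin{equation}\label{eq:window}
m\big(M2^m+d\log(2L+1)+1\big)\le a^2\ell_k/8.
\end{equation}
By \eqref{eq:record}, $\rho2^j\ge2\ell_j$ for all $j\ge\kappa$.

For $t\in\IN_0$, let $f(t)$ be the largest first coordinate in $\bfeta_t$, attained at $Z_t$. Consider the dyadic intervals $I=(u,u+2^j]$, where $j\ge\kappa$ and $u$ is a positive multiple of $2^j$. For each of them, run the restarting procedure with this $u$ and radius $\rho2^j$. Its parameters $(m,k)$ are $(j,j)$ if $j>\kappa$, and $(m,\kappa)$ if $j=\kappa$. Call $I$ \textit{good} if the procedure succeeds, and bad otherwise. On survival, the starting time $s\in[u-2^j,u)$ of the first accepted trial of a good interval satisfies
\begin{equation}\label{eq:fallback}
f(t)\ge f(s)-\rho2^j\quad\text{for all integers }t\in I.
\end{equation}
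Let $W(t)$ be the total length of the bad intervals whose left endpoint is less than $t$. By Lemma~\ref{lem:shelter},
\begin{equation}\label{eq:waste}
\IE\,W(2^i)\le2^i\,\theta g/32\quad\text{for all }i.
\end{equation}

\textit{The gain.} Let $I_n=(nT,(n+1)T]$ for $n\ge1$, and $I_0=[0,T]$. Let $J_n$ be the set of integers in $[(n+1)T-2^m,(n+1)T]$. The trials of $I_n$ start in $J_{n-1}$.

Consider a trial of $I_n$, and let $G$ be the event that it is accepted and holds. Let $C_t$ be the set of first coordinates, relative to its starting site, that it reaches at time $t$ by open paths staying within distance $L$ of that site. On $G$ put
\[
Y^+=\min_{t\in J_n}\max C_t\quad\text{and}\quad Y^-=\max_{t\in J_n}\min C_t.
\]
Let $\Xi$ be the largest displacement, during the last $2^m$ units of time in $I_n$, of a potential path that ends within distance $L$ of the starting site. Then
\[
Y^+-Y^-\ge\operatorname{diam}C_{(n+1)T}-2\Xi.
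\]
By Lemma~\ref{lem:speed}(i), the mean of $\Xi$ is at most the bracket in \eqref{eq:window}. Reflection of the first coordinate preserves $G$ and exchanges $Y^+$ and $-Y^-$. So, given the past at the start of the trial,
\[
\IE[Y^+;G]=\tfrac12\IE[Y^+-Y^-;G]\ge\tfrac12\IE[\operatorname{diam}C_{(n+1)T};G]-\IE\,\Xi.
\]
The first term on the right is non-negative. For trial $0$ it is at least $\frac12\ell_k(a^2-2\beta)=a^2\ell_k/4$. Indeed, on the event of Lemma~\ref{lem:spread} the trial is alive and holds, and the other condition for acceptance fails with probability at most $2\beta$.

For $n\geq1$ let $Y_n$ be the value $Y^+$ of the first accepted trial if $I_n$ is good, and $Y_n=0$ otherwise. Whether the earlier trials were rejected is known when a trial starts. Summing over the $m$ trials and using \eqref{eq:window}, we get
\[
\IE[Y_n\mid\cF_{(n-1)T}]\ge a^2\ell_k/8=gL.
\]
Also $|Y_n|\le L$, and $Y_n$ is $\cF_{(n+1)T}$-measurable. Let $\Sigma_n=Y_1+\dots+Y_n$. The strong law for martingales, applied to even and odd $n$ separately, gives
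\begin{equation}\label{eq:gain}
\liminf_{n\to\infty}\Sigma_n/n\ge gL\quad\text{almost surely.}
\end{equation}

\textit{The balance.} We claim that, almost surely on survival, there is a finite $c_0$ such that
\begin{equation}\label{eq:balance}
f(t)\ge\Sigma_n-8\rho W(t)-c_0-2L\1_{\{t\notin J_n\}}\quad\text{for all }n\ge0\text{ and all integers }t\in I_n.
\end{equation}
By Lemma~\ref{lem:shelter}, there is almost surely a $j_0\ge\kappa$ such that $(2^j,2^{j+1}]$ is good for all $j\ge j_0$. Choose $c_0$ such that \eqref{eq:balance} holds for $t\le2^{j_0}$. For larger $t\in I_n$ we use induction on $t$.

Suppose first that $I_n$ is good, and let $s\in J_{n-1}$ be the start of its first accepted trial. If $t\in J_n$, then $f(t)\ge f(s)+Y_n$. In any case $f(t)\ge f(s)-L\ge f(s)+Y_n-2L$. So \eqref{eq:balance} passes from $s$ to $t$.

Suppose now that $I_n$ is bad. Let $I$ be the shortest good dyadic interval containing $t$. It exists because $t>2^{j_0}$, and it has length $2^j\ge2T$. Let $s\in I_{n'}$ be as in \eqref{eq:fallback}. The half of $I$ that contains $t$ is bad and begins after $s$, so $W(t)\ge W(s)+2^{j-1}$. Moreover $n-n'\le2^{j+1}/T$, so $\Sigma_n-\Sigma_{n'}\le2\rho2^j$. Finally $2L\le\rho2^j$. Hence
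\[
f(t)\ge f(s)-\rho2^j\ge\Sigma_n-8\rho W(s)-c_0-4\rho2^j\ge\Sigma_n-8\rho W(t)-c_0.
\]
This proves \eqref{eq:balance}.

By \eqref{eq:waste}, Fatou's lemma and Markov's inequality, $\liminf_i2^{-i}W(2^i)\le g/16$ with probability at least $1-\theta/2$. So with probability at least $\theta/2$ this holds and the process survives. In that case \eqref{eq:gain} and \eqref{eq:balance} give
\[
\limsup_{i\to\infty}2^{-i}f(2^i)\ge g\rho-\tfrac12g\rho>0.
\]
Thus $U$ contains a point $v$ with $v_1>0$. Since $U$ is convex and invariant under permutations and reflections of the coordinates, it contains $v_1e$ for each of the $2d$ unit vectors $e$ of the lattice. Hence $\origin\in\inter U$, and Theorem~\ref{thm:general}(ii) applies.\qed

\end{document}
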